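# Cylindrical spikes are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moughal and Lim generated an exact stiff fluid solution with a late-time permanent spike along a cylindrical axis, and asked how typical cylindrically symmetric solutions evolve. We prove that the spike survives cylindrically symmetric perturbations of arbitrary size. We admit all smooth data that agree with the exact solution outside some cylinder, have diverging outgoing light rays, and have non-zero total twist $J$. The solution exists for all future time and forms a permanent spike, whose profile we find with explicit error rates. The core of the spike converges to a stationary vacuum solution, the swirling universe, and remembers only the conserved number $J$. The Kretschmann scalar tends to $-192/J^2$ on the axis and to zero on every other worldline of constant radial coordinate.

## 1 Introduction

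A permanent spike is a narrow structure across which the limit of a cosmological solution is discontinuous. Spikes were first seen near the singularity of Gowdy spacetimes [1], and in that setting they are now understood rigorously [2, 3]. Much less is known in the expanding direction, which is the relevant one for structure formation.

Moughal and Lim [4, 5] applied the Geroch/Stephani transformation [6, 7] to the locally rotationally symmetric (LRS) Jacobs solution, using its rotational Killing vector field (KVF). They obtained a late-time permanent spike along the axis. Their solutions form a finite-dimensional family, so the spike could have been an accident of that family. The first open question in [4] is how a typical cylindrical solution behaves, and a numerical study is proposed there. Subsequent work analysed the transitions of another exact spike solution [8]. To our knowledge, the persistence of the late-time spike has not been established, even for small perturbations.

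We prove persistence for compactly supported perturbations of any size, in both gravitational polarisations and in the matter. The result covers the whole parameter range in which the rotational KVF produces the spike. We also identify the core of the spike with the swirling universe [9, 10].

The proof has three steps. We first undo the spike by a Stephani transformation adapted to the data, much as Gowdy spikes are removed by isometries of the hyperbolic plane [2, 3]. We then compute the resulting seed on the axis from the Lax pair of the field equations [11, 12]. The relation between the Lax pair and axis values is known from work on the quantisation of cylindrical waves [13, 14, 15]. What is new here is its use to obtain large-data decay on an expanding background. Finally, we propagate the decay outward from the axis by a sideways version of Moncrief's light-cone estimate [16]. Related late-time studies include [17], on polarised cylindrical waves in an expanding vacuum universe, and [18], on $T^3$ Gowdy spacetimes.

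## 2 The metric and the field equations

We consider the equations $R_{ab}=\nabla_a\phi\nabla_b\phi$ and $\Box\phi=0$. Where $\nabla\phi$ is timelike, they describe a stiff fluid with density $\mu=-\frac12\nabla^a\phi\nabla_a\phi$. The cylindrically symmetric line element is

$$
ds^2=e^{2\gamma}(-d\eta^2+dr^2)+\lambda(d\psi+q\,dz)^2+A^2\lambda^{-1}dz^2. \tag{1}
$$

All functions depend on $(\eta,r)$, and $\psi$ has period $2\pi$. We assume a *regular axis*: $\gamma$, $q$, $\phi$, $\ln(\lambda/r^2)$ and $\ln(A/r)$ are smooth functions of $(\eta,r^2)$, and $e^{2\gamma}=\lambda/r^2$ at $r=0$. We put $u=\eta-r$ and $v=\eta+r$.

The last two terms of (1) can also be written as $X(dz+s\,d\psi)^2+A^2X^{-1}d\psi^2$, where

$$
X=\lambda q^2+A^2/\lambda,\qquad Xs=\lambda q,\qquad \lambda=Xs^2+A^2/X. \tag{2}
$$

The twist potentials $\omega$ of $\partial_\psi$ and $Y$ of $\partial_z$ are defined by

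$$
(\omega_\eta,\omega_r)=\frac{\lambda^2}{A}(q_r,q_\eta),\qquad (Y_\eta,Y_r)=\frac{X^2}{A}(s_r,s_\eta). \tag{3}
$$

We normalise $\omega=0$ on the axis. Then $\omega/r^4$, $\ln X$ and $Y$ are smooth in $(\eta,r^2)$.

Let $\Phi$ be either $(\lambda,\omega)$ or $(X,Y)$, regarded as a point of the hyperbolic plane with metric $(d\lambda^2+d\omega^2)/\lambda^2$ or $(dX^2+dY^2)/X^2$. Let $\Omega$ be $\lambda e^{2\gamma}$ or $Xe^{2\gamma}$ accordingly. For either choice, the field equations take the standard form

$$
A_{uv}=0,\qquad (A\phi_u)_v+(A\phi_v)_u=0, \tag{4}
$$

$$
D_v\Phi_u=D_u\Phi_v=-\frac{A_u\Phi_v+A_v\Phi_u}{2A}, \tag{5}
$$

$$
(\ln\Omega)_{uv}=-\tfrac12\langle\Phi_u,\Phi_v\rangle-\phi_u\phi_v, \tag{6}
$$

$$
A_v(\ln\Omega)_v=A_{vv}+A\left(\tfrac12|\Phi_v|^2+\phi_v^2\right),\quad\text{and the same with }u\text{ in place of }v. \tag{7}
$$

Here $D$ is the covariant derivative of the hyperbolic plane. Equation (5) is a wave map equation, and equations (7) are the constraints.

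## 3 Stephani's transformation and the exact spike

Write $E=\lambda+i\omega$. For real $j$, define the transformation $S_j$ by

$$
E\mapsto\frac{E}{1-ijE},\qquad e^{2\gamma}\mapsto Fe^{2\gamma},\qquad F=|1-ijE|^2=(1+j\omega)^2+j^2\lambda^2. \tag{8}
$$

The functions $A$ and $\phi$ are unchanged, and the new $q$ is found from (3) up to a constant. This is Stephani's transformation for $\partial_\psi$. It acts on $E$ by a hyperbolic isometry and fixes $\lambda e^{2\gamma}$, so it preserves (4)–(7). Since

$$
\lambda\mapsto\lambda/F,\qquad \omega\mapsto(\omega+j|E|^2)/F,
$$

and $F=1$ on the axis, it also preserves regularity. It acts on initial data as well as on solutions, and its inverse is $S_{-j}$.

In conformal time the LRS Jacobs solution is

$$
A=r\eta,\quad \lambda=r^2\eta^{2-a},\quad q=0,\quad e^{2\gamma}=\eta^{2-a},\quad \phi=c\ln\eta,\qquad a^2+2c^2=4. \tag{9}
$$

The parameters of [4] are $p_1=(2-a)/(4-a)$, $p_3=1-2p_1$ and $\Sigma_{+0}=3p_1-1$. We take $-2\le a<2$, which is the range $-1<\Sigma_{+0}\le1$ of the spike in [4]. The value $a=1$ gives the flat FLRW seed, and $a=-2$ gives a vacuum seed.

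We call the image of (9) under $S_{j_0}$, with $j_0\ne0$, the *exact spike*. Up to constant rescalings, it is the solution of [4] with $k=0$ and $\omega_0\neq0$.

## 4 The main result: late-time spikes from large data

We consider smooth data on $\eta=1$ that have a regular axis and satisfy the constraints. We impose three conditions.

- **(D1)** For some $r_0>0$, the functions $A,\lambda,q,\phi$ and their $\eta$-derivatives agree with those of an exact spike for $r\ge r_0$.
- **(D2)** Outgoing light rays diverge, that is, $A_v>0$ for all $r\geq0$.
- **(D3)** The *total twist* is non-zero:
$$
J=\int_0^\infty\frac{\lambda^2q_\eta}{A}\,dr=\lim_{r\to\infty}\omega\neq0.
$$

The exact spike has $J=1/j_0$. Conditions (D2) and (D3) are open, so they hold for all sufficiently small perturbations supported in a given cylinder. We make no smallness assumption, however.

Define

$$
j=\frac1J,\qquad C=(j_0J)^2,\qquad \varrho=\sqrt C\,r\,\eta^{1-a/2},\qquad F_0=1+j^2\varrho^4,\qquad \delta=\min(2,2+a).
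$$

**Theorem.** *Data satisfying (D1)–(D3) have a smooth development with a regular axis for all $\eta\ge1$, and $J$ is conserved. As $\eta\to\infty$ the following statements hold.*

**(a) Profile.** *Fix $0<\kappa<1$. In the cone $r\le\kappa\eta$ we eventually have $A=r\eta$, and*

$$
\phi=c\ln\eta+O(\eta^{-2}),\qquad e^{2\gamma}=C\eta^{2-a}F_0\,e^{\epsilon_1},\qquad \lambda=\frac{\varrho^2}{F_0}\,e^{\epsilon_2}.
$$

*The errors $\epsilon_1$ and $\epsilon_2$ are $O(\eta^{-2}+r^2\eta^{-2-\delta})$, and so are all their derivatives with respect to $\eta\partial_\eta$ and $r\partial_r$. The hyperbolic distance from $E$ to $\varrho^2/(1-ij\varrho^2)$ obeys the same bound.*

**(b) Permanent spike.** *Uniformly for bounded $r$, the Hubble-normalised shear variables of the slices $\eta=\mathrm{const}$, in the Iwasawa frame of [4], satisfy*

$$
(\Sigma_+,\Sigma_-)=\left(-\frac{\Sigma_{+0}+f}{2+f},\ \frac{\sqrt3(\Sigma_{+0}-f)}{2+f}\right)+O(\eta^{-2}),\qquad f=\frac{4p_1j^2\varrho^4}{1+j^2\varrho^4}.
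$$

*Their limit is therefore discontinuous, because $f=0$ on the axis and $f\to4p_1$ for each $r>0$. If $c\neq0$, then $\nabla\phi$ is eventually timelike in this region, and*

$$
\frac{\mu(\eta,r)}{\mu(\eta,0)}=\frac{1+O(\eta^{-2})}{1+j^2\varrho^4}.
$$

**(c) Core.** *In coordinates centred on the axis at time $\eta$, and without rescaling the metric, the solution converges in $C^\infty_{\rm loc}$ to the vacuum metric*

$$
(1+j^2\rho^4)(-d\tau^2+d\rho^2+dZ^2)+\frac{\rho^2}{1+j^2\rho^4}\,(d\Psi+4j\tau\,dZ)^2. \tag{10}
$$

*The scalar $R_{abcd}R^{abcd}$ tends to $-192/J^2$ on the axis, and to $0$ for each fixed $r>0$.*

Taking $\Psi+4j\tau Z$ as the angle turns (10) into the usual stationary form of the swirling universe [10]. The limit does not depend on $a$, and it depends on the perturbation only through $J$.

By (a), the physical distance from the axis to the cylinder $|j|\varrho^2=1$ tends to

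$$
|J|^{1/2}\int_0^1\sqrt{1+y^4}\,dy.
$$

For the solution of [4], with the period of the angle chosen to make the axis regular, $|J|=|\omega_0|^3$. We thus recover the spike radius found there.

Sections 5–8 contain the proof.

## 5 The seed solution

### 5.1 Removing the spike

Let $E_0=r^2\eta^{2-a}$. The Ernst potential of the exact spike is

$$
\frac{i}{j_0}-\frac{i/j_0}{1-ij_0E_0}.
$$

By (3) and (D1), the potential of our data differs from this by an imaginary constant for $r\ge r_0$. Hence, to first order in $\eta-1$,

$$
E=iJ-\frac{i/j_0}{1-ij_0E_0}\qquad(r\ge r_0).
$$

Apply $S_{-j}$ with $j=1/J$, and call the result the *seed*. For $r\geq r_0$ its potential is

$$
\frac{E}{1+ijE}=CE_0+i\left(\frac{j_0}{j^2}-\frac1j\right).
$$

The twist potential of the seed is constant there, so we may normalise its $q$ and $Y$ to vanish there. **From here to the end of Section 7, all quantities belong to the seed.**

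We use the wave map $\Phi=(X,Y)$, which is smooth on the axis, and represent it in the upper half-plane by

$$
\zeta=C(Y+iX).
$$

For $r\ge r_0$, the seed data are

$$
A=A_\eta=r,\qquad \zeta=i,\quad \zeta_\eta=ia,\qquad s=0,\qquad \phi=0,\quad\phi_\eta=c. \tag{11}
$$

### 5.2 Global existence

Extend $A$ as an odd function of $r$. By (4),

$$
4A=G(v)-G(u)
$$

for a smooth function $G$. By (11) we can normalise $G(y)=y^2$ for $|y-1|\ge r_0$. In particular, $A=r\eta$ wherever $u\ge1+r_0$.

Condition (D2) says that $G'>0$ on $[1,\infty)$. It implies $A>0$ for $\eta\ge1$ and $r>0$. This is immediate if $u\ge1$. If $u<1$, then $G(v)\ge G(2-u)=G(u)+4A(1,1-u)$. On the axis, $A/r=G'(\eta)/2>0$.

We use the following theorem of Christodoulou and Tahvildar-Zadeh [19], in the form applied to cylindrical gravity in [20]: *smooth rotationally invariant data for wave maps from $(2+1)$-dimensional Minkowski space to the hyperbolic plane have a global smooth solution.*

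**Lemma 1.** *The seed exists, and is smooth with a regular axis, for all $\eta\ge1$.*

*Proof.* Equation (5) is a semilinear wave equation on $\mathbb R^2$ with smooth coefficients. For $u\le1-r_0$ its solution is $\zeta=i\eta^a$. It therefore suffices to continue the solution near each point of a slice $\eta=\eta_*>1$, given that it is smooth at earlier times.

At a point off the axis, integrate (5) along the characteristics of a small backward triangle. Gronwall's inequality bounds $|\Phi_u|$ and $|\Phi_v|$, so the solution continues. At a point on the axis, use the local coordinates

$$
T=\tfrac14\big(G(v)+G(u)\big),\qquad R=\tfrac14\big(G(v)-G(u)\big). \tag{12}
$$

They turn (5) into the radial wave map equation on Minkowski space. The quoted theorem and finite propagation speed give the continuation.

The equations for $\phi$ and $\ln\Omega$ are linear, so they too have global smooth even solutions. Equations (3) give $s$, with $s/r^2$ smooth, and (2) then gives $\lambda$ and $q$.

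By (4)–(6), the difference between the two sides of the $v$-constraint is independent of $u$. It therefore vanishes for $r$ of either sign, and reflection gives the $u$-constraint. On the axis, (7) yields $(\ln\Omega)_\eta=2G''/G'$. This propagates the relation $\Omega=(A/r)^2$ on the axis, which is the regularity condition. ∎

## 6 A formula for the seed along the axis

Let $SL(2,\mathbb R)$ act on the upper half-plane by Möbius transformations. Write $\zeta=g\cdot i$, where

$$
g=\frac1{\sqrt{CX}}\begin{pmatrix}CX&CY\\0&1\end{pmatrix},\qquad g^{-1}dg=Q+P,
$$

with $Q$ antisymmetric and $P$ symmetric. With $D=\partial+[Q,\cdot\,]$, the components $P_u$ and $P_v$ satisfy (5) in place of $\Phi_u$ and $\Phi_v$.

Fix $\tau>1$. On the triangle $\eta\ge1$, $r\ge0$, $v<\tau$, define

$$
\chi=\left(\frac{G(\tau)-G(v)}{G(\tau)-G(u)}\right)^{1/2}\in(0,1].
$$

The next lemma is a nonlinear Poisson formula. It is a version, for our initial slice, of the axis identity in [13, 14, 15].

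**Lemma 2.** *On $\eta=1$, let $h(r)$ solve*

$$
h^{-1}h_r=Q_r+\chi^{-1}P_v-\chi P_u,\qquad h(0)=g(1,0). \tag{13}
$$

*Then $\zeta(\tau,0)=h(\tau-1)\cdot i$.*

*Proof.* We first show that the connection $\Theta=Q+\chi P_u\,du+\chi^{-1}P_v\,dv$ is flat. The antisymmetric part of its curvature does not depend on $\chi$, so it vanishes. For the symmetric part, note that

$$
(\ln\chi)_u=-\frac{A_u}{2A}(1-\chi^2),\qquad (\ln\chi)_v=-\frac{A_v}{2A}(\chi^{-2}-1).
$$

Together with (5), these identities give

$$
D_v(\chi P_u)=-\frac{\chi A_uP_v+\chi^{-1}A_vP_u}{2A}=D_u(\chi^{-1}P_v).
$$

Hence $h$ extends to a solution of $h^{-1}dh=\Theta$ on the triangle. On the axis $\chi=1$, so $h=g$ there.

Now follow the line $v=\tau'<\tau$ from the initial slice to the axis. Along it, $h\cdot i$ moves with hyperbolic speed $\chi|\Phi_u|$. As $\tau'\to\tau$, the length of this path tends to zero by dominated convergence. Its endpoints are $h(\tau'-1)\cdot i$ and $\zeta(\tau',0)$.

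Since $G'(\tau)>0$, the singularity of $\chi^{-1}$ in (13) at $r=\tau-1$ is an inverse square root and is integrable. So $h(\tau-1)$ exists, and the lemma follows in the limit. ∎

At late times the perturbation occupies only a fixed initial part of the interval in (13). On that part $\chi$ is close to $1$, however large the data are.

**Lemma 3.** *For large $\tau$,*

$$
\zeta(\tau,0)=\frac{K_{11}\,i\tau^a+K_{12}}{K_{21}\,i\tau^a+K_{22}}, \tag{14}
$$

*where $K\in SL(2,\mathbb R)$ is analytic in $\varepsilon=\tau^{-2}$ near $\varepsilon=0$, with $K=I+O(\varepsilon)$ and $K_{21}=O(\varepsilon^2)$. Consequently, on the axis,*

$$
CX=\tau^a\big(1+O(\tau^{-2})\big),\qquad Y=O(\tau^{a-\delta}),\qquad \phi=c\ln\tau+O(\tau^{-2}). \tag{15}
$$

*These estimates persist under any number of applications of $\tau\partial_\tau$.*

*Proof.* Take $\tau>1+r_0$, so that $G(\tau)=\tau^2$. On $[0,r_0]$, put $h=Mg$. Then $M(0)=I$ and

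$$
M^{-1}M_r=g\left[(\chi^{-1}-1)P_v+(1-\chi)P_u\right]g^{-1}.
$$

On this interval $\chi$ is analytic in $\varepsilon$, with $\chi=1-2A\varepsilon+O(\varepsilon^2)$. Hence $M(r_0)$ is analytic in $\varepsilon$, and

$$
M(r_0)=I+2\varepsilon\int_0^{r_0}A\,gP_\eta g^{-1}\,dr+O(\varepsilon^2).
$$

The lower left entry of $gP_\eta g^{-1}$ is $Y_\eta/(2CX^2)$. By (3), the coefficient of $\varepsilon$ in $M_{21}(r_0)$ is therefore

$$
\frac1C\int_0^{r_0}\frac{AY_\eta}{X^2}\,dr=\frac{s(r_0)-s(0)}{C}=0.
$$

For $r\ge r_0$, (11) gives $g=I$, $Q_r=0$ and $P_u=P_v=\frac a2H$, where $H=\mathrm{diag}(\frac12,-\frac12)$. Thus $h(\tau-1)=M(r_0)\,e^{a\ell H}$, with

$$
\ell=\int_{r_0}^{\tau-1}\frac{\chi^{-1}-\chi}{2}\,dr=\int_{r_0}^{\tau-1}\frac{2r\,dr}{\sqrt{(\tau^2+1-r^2)^2-4\tau^2}}=\operatorname{arccosh}\frac{\tau^2+1-r_0^2}{2\tau}.
$$

The difference $\ell-\ln\tau$ is analytic in $\varepsilon$ and vanishes at $\varepsilon=0$. This proves (14), with $K=M(r_0)\,e^{a(\ell-\ln\tau)H}$.

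Taking imaginary and real parts of (14) gives

$$
CX=\frac{\tau^a}{K_{22}^2+K_{21}^2\tau^{2a}},\qquad CY=\frac{K_{12}K_{22}+K_{11}K_{21}\tau^{2a}}{K_{22}^2+K_{21}^2\tau^{2a}}.
$$

Since $a<2$, we have $K_{21}^2\tau^{2a}=O(\tau^{-4})$. Also $Y/\tau^a=O(\tau^{-2-a})+O(\tau^{a-4})=O(\tau^{-\delta})$. Analyticity in $\varepsilon$ allows us to differentiate these estimates.

Finally, $ie^{\phi}$ is itself a solution of (5), with $c$ in place of $a$ in the exterior. For this solution all the matrices above are diagonal, which gives the estimate for $\phi$. ∎

## 7 From the axis to the interior

### 7.1 A sideways estimate

Let $\Delta=\{R\ge0,\ |T-T_0|+R\le d\}$, and let $\sigma=R^2$.

**Lemma 4.** *Let $\Phi$ and $\Phi'$ be smooth radial wave maps on $\Delta$ with $A=R$. Suppose their axis values lie in a fixed compact set and obey fixed bounds in every $C^m$. Then for each $n$ there is an $m$ such that*

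$$
\|\Phi-\Phi'\|_{C^n(\Delta)}\le\mathrm{const}\cdot\|\Phi-\Phi'\|_{C^m(R=0)}.
$$

*The norms are taken in the target coordinates $(\ln X,Y)$, with derivatives in $T$ and $\sigma$. The constant depends only on $n$, $\Delta$, the compact set and the bounds.*

*Proof.* Let $y$ be a smooth radial function with $y_{TT}-y_{RR}-y_R/R=S$, and put $y_\pm=y_T\pm y_R$. Then

$$
(\partial_R\mp\partial_T)(R^{1/2}y_\pm)=\tfrac12R^{-1/2}y_\mp\mp R^{1/2}S.
$$

Let $N(R)$ and $\bar S(R)$ be the suprema of $|y_\pm|$ and $|S|$ over the points of $\Delta$ at radius $R$. Integrating from the axis gives

$$
R^{1/2}N(R)\le I(R):=\int_0^R\left(\tfrac12b^{-1/2}N(b)+b^{1/2}\bar S(b)\right)db.
$$

It follows that $(R^{-1/2}I)'\le\bar S$. Since $R^{-1/2}I\to N(0)$ as $R\to0$, we obtain

$$
N(R)\le N(0)+\int_0^R\bar S(b)\,db. \tag{16}
$$

The same argument applies to $\Phi_T\pm\Phi_R$, with covariant derivatives and $S=0$. So the first derivatives of $\Phi$ are bounded by those on the axis, and $\Phi$ stays in a compact set.

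Now put $y=(\ln X,Y)$. Its source is $S=\Gamma(y_R,y_R)-\Gamma(y_T,y_T)$, where $\Gamma$ denotes the Christoffel symbols at $y$. For $n\geq1$, the source $\partial_T^nS$ is linear in the first derivatives of $\partial_T^ny$, with coefficients and remainder involving only lower derivatives. By induction, (16) and Gronwall's inequality bound $\partial_T^ny_T$ and $\partial_T^ny_R$ for all $n$.

For the $\sigma$-derivatives, write the equation as

$$
y_\sigma(T,\sigma)=\frac14\int_0^1W(T,\theta\sigma)\,d\theta,\qquad W=y_{TT}+\Gamma(y_T,y_T)-4\sigma\,\Gamma(y_\sigma,y_\sigma).
$$

Every $\partial_T^nW$ is already bounded, because $4\sigma\Gamma(y_\sigma,y_\sigma)=\Gamma(y_R,y_R)$. Hence every $\partial_T^ny_\sigma$ is bounded.

Apply $\partial_T^n\partial_\sigma^l$ with $l\ge1$, and use induction on $l$ and then on $n$. The only term not yet controlled comes from $\sigma\Gamma(y_\sigma,\partial_T^n\partial_\sigma^{l+1}y)$. Its contribution is at most a constant times $\int_0^\sigma|\partial_T^n\partial_\sigma^{l+1}y|\,d\sigma'$, so Gronwall's inequality closes the induction. Thus both maps are bounded in every $C^n(\Delta)$.

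Their difference satisfies a linear homogeneous system of the same form, whose coefficients are now bounded with all derivatives. Repeating the two inductions for the difference proves the lemma. In the first step one also uses $|y(T,R)|\le|y(T,0)|+\int_0^RN$. ∎

### 7.2 Late-time behaviour of the seed

Put $x=r^2/\eta^2\in[0,\kappa^2]$. We write $\mathcal O(\eta^{-p})$ for a smooth function of $(\eta,x)$ whose derivatives $(\eta\partial_\eta)^m\partial_x^n$ are all $O(\eta^{-p})$. We write $\mathcal E$ for any function of the form

$$
\mathcal O(\eta^{-2})+x\,\mathcal O(\eta^{-\delta}).
$$

This class is preserved by sums, by multiplication by $\mathcal O(1)$, and by composition with smooth functions vanishing at zero. It is also preserved by $r\partial_r$ and by $\eta\partial_\eta$ at fixed $r$.

**Lemma 5.** *In the cone $r\le\kappa\eta$, the seed satisfies*

$$
\lambda=\varrho^2e^{\mathcal E},\qquad \omega=\varrho^2x\,\mathcal O(\eta^{-\delta}),\qquad e^{2\gamma}=C\eta^{2-a}e^{\mathcal E},\qquad \phi=c\ln\eta+\mathcal O(\eta^{-2}). \tag{17}
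$$

*Proof.* For large $\Lambda$, the map $\Lambda^{-a}\zeta(\Lambda\eta,\Lambda r)$ solves (5) with $A=r\eta$ on the triangle $\frac12(1-\kappa)\le u\le v\le2$. There the coordinates (12) satisfy $T=\frac12(\eta^2+r^2)$ and $R^2=r^2\eta^2$.

By (15), the axis values of this map differ from those of the solution $i\eta^a$ by $O(\Lambda^{-\delta})$ in every $C^m$. They stay in a compact set even when $\delta=0$. Lemma 4 therefore gives

$$
\ln(CX\eta^{-a})=\mathcal O(\eta^{-\delta}),\qquad Y=\mathcal O(\eta^{a-\delta}).
$$

The same argument for $ie^\phi$ gives the estimate for $\phi$. Taylor's formula in $x$ and (15) improve the estimate for $X$ to $CX=\eta^ae^{\mathcal E}$.

Next we use (2) and (3), integrating from the axis. This gives, in turn,

$$
s=r^2\,\mathcal O(\eta^{-a-\delta}),\qquad \lambda=\frac{A^2}{X}\left(1+x\,\mathcal O(\eta^{-2\delta})\right),
$$

$$
q=\mathcal O(\eta^{a-2-\delta}),\qquad \omega=r^4\,\mathcal O(\eta^{-a-\delta}).
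$$

These imply the first two estimates in (17).

Finally, write $Xe^{2\gamma}=\eta^2e^{2\nu}$, so that $\nu=0$ on the axis. When $A=r\eta$, the constraints (7) read

$$
v\nu_v=AB^+,\qquad -u\nu_u=AB^-, \tag{18}
$$

where

$$
B^+=\tfrac12|\Phi_v|^2+\phi_v^2-\frac1{2\eta^2},\qquad B^-=\tfrac12|\Phi_u|^2+\phi_u^2-\frac1{2\eta^2}.
$$

The leading terms in $B^\pm$ cancel because $a^2+2c^2=4$, leaving terms of order $\eta^{-2-\delta}$. The combination $B^+/v+B^-/u$ is even in $r$. Hence

$$
\nu_r=A\left(\frac{B^+}{v}+\frac{B^-}{u}\right)=r\,\mathcal O(\eta^{-2-\delta}).
$$

So $\nu=x\,\mathcal O(\eta^{-\delta})$, which gives the estimate for $\gamma$. ∎

## 8 The generated solution

We now prove the theorem. Seed quantities carry a hat from here on.

Applying $S_j$ to the seed gives a global smooth solution with a regular axis and with the prescribed data. At any fixed time, $\hat E\to\infty$ as $r\to\infty$, so $E\to i/j$. Thus $J$ is conserved.

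### 8.1 The profile

By (8) and (17),

$$
\frac F{F_0}=1+\frac{2j\varrho^2}{F_0}\,\mathcal E+\frac{j^2\varrho^4}{F_0}\,\mathcal E.
$$

The two coefficients are bounded, together with all their $\varrho\partial_\varrho$-derivatives. The ratio $F/F_0$ is also bounded away from zero. Indeed, $|\hat\omega|\le\mathrm{const}\cdot\hat\lambda$, which implies $F\ge\mathrm{const}\cdot(1+j^2\hat\lambda^2)$.

Therefore $\ln(F/F_0)$ obeys the error bounds in (a). The formulas $e^{2\gamma}=Fe^{2\hat\gamma}$ and $\lambda=\hat\lambda/F$ give the claims for $\epsilon_1$ and $\epsilon_2$. Since (8) is an isometry, the distance from $E$ to $\varrho^2/(1-ij\varrho^2)$ equals that from $\hat E$ to $\varrho^2$. The latter is bounded by (17). This proves (a).

### 8.2 The permanent spike

For bounded $r$, the errors in (a) are $O(\eta^{-2})$, since $\delta\geq0$. In the Iwasawa frame ordered as $(\psi,z,r)$, the diagonal expansion rates are $e^{-\gamma}$ times

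$$
\tfrac12(\ln\lambda)_\eta,\qquad (\ln A)_\eta-\tfrac12(\ln\lambda)_\eta,\qquad \gamma_\eta.
$$

Multiply these three expressions by $\eta/(2-a/2)$. By (a), the results are

$$
p_1-\tfrac f2,\qquad p_3+\tfrac f2,\qquad p_1+\tfrac f2,
$$

up to errors $O(\eta^{-2})$. Their sum is $1+f/2+O(\eta^{-2})$, which is bounded away from zero. The definitions $\Sigma_+=-\frac12\Sigma_{33}$ and $\Sigma_-=(\Sigma_{11}-\Sigma_{22})/(2\sqrt3)$ now give the shear formula in (b). Since $a<2$, we have $p_1>0$, and $\varrho\to\infty$ for each fixed $r>0$.

The density is $\mu=\frac12e^{-2\gamma}(\phi_\eta^2-\phi_r^2)$. By (17), $\phi_\eta=c/\eta+O(\eta^{-3})$ and $\phi_r=O(\eta^{-4})$ for bounded $r$. This gives the remaining claims in (b).

### 8.3 The core

For large $\Lambda$, put $L=\sqrt C\,\Lambda^{1-a/2}$ and introduce the coordinates

$$
\tau=L(\eta-\Lambda),\qquad \rho=Lr,\qquad Z=\frac{\Lambda^{a/2}}{\sqrt C}\,z,\qquad \Psi=\psi+q(\Lambda,0)\,z.
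$$

The metric keeps the form (1). Its conformal factor is $e^{2\gamma}/L^2$, its area function is $A'=\rho\,\eta/\Lambda$, and its new function $q'$ vanishes at $\tau=\rho=0$.

Let $\Lambda\to\infty$. Then $L\Lambda\to\infty$, so $\eta/\Lambda\to1$ and $x\to0$. All limits below are in $C^\infty_{\rm loc}$ as functions of $(\tau,\rho^2)$. By (17),

$$
e^{2\hat\gamma}/L^2\to1,\qquad \hat\lambda/\rho^2\to1,\qquad \hat\omega/\rho^4\to0,\qquad \phi-\phi(\Lambda,0)\to0.
$$

With $F_*=1+j^2\rho^4$, equation (8) then gives

$$
e^{2\gamma}/L^2\to F_*,\qquad \lambda/\rho^2\to1/F_*,\qquad \omega/\rho^4\to j/F_*.
$$

By (3),

$$
q'_\tau=\frac{A'\omega_\rho}{\lambda^2}\to4j,\qquad \frac{q'_\rho}{\rho}=\frac{A'\omega_\tau}{\rho\lambda^2}\to0,
$$

so $q'\to4j\tau$. The axis is regular and the convergence is smooth in $\rho^2$. The metrics therefore converge smoothly to (10) in Cartesian coordinates too, including on the axis.

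In Cartesian coordinates $(y_1,y_2)$ transverse to the axis, (10) is the flat metric plus

$$
8j\tau\,(y_1\,dy_2-y_2\,dy_1)\,dZ
$$

plus terms whose coefficients vanish to fourth order at the origin. There the independent non-zero curvature components are $R_{\tau Z12}$, $R_{\tau12Z}$ and $R_{\tau2Z1}$, with magnitudes $4|j|$, $2|j|$ and $2|j|$. Each has one time index, so

$$
R_{abcd}R^{abcd}=-8(16+4+4)j^2=-192j^2.
$$

It remains to consider a compact interval of $r>0$. The commutation functions of the Iwasawa frame are $e^{-\gamma}$ times linear combinations of the components of $d\gamma$, $d\ln A$ and $dE/\lambda$. These components and their first derivatives are bounded. For $d\gamma$ and $d\ln A$ this follows from (a). For $dE/\lambda$ it follows from (17) and

$$
\frac{dE}{\lambda}=\frac{\overline{1-ij\hat E}}{1-ij\hat E}\,\frac{d\hat E}{\hat\lambda},\qquad |1-ij\hat E|\ge|j|\hat\lambda.
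$$

Hence all frame components of the curvature are $O(e^{-2\gamma})$, which tends to zero. This proves (c) and completes the proof of the theorem. ∎

## 9 Examples

### 9.1 Large waves in a comoving stiff fluid

Take $|a|<2$ and $r_0<1$, and set $A=A_\eta=r$, $\phi=0$ and $\phi_\eta=c$ on $\eta=1$. Choose the four functions $\lambda,\lambda_\eta,q,q_\eta$ freely, subject only to smoothness and positivity as in Section 2 and to agreement with an exact spike for $r\ge r_0$.

The constraints take the form (18), with $B^\pm$ computed from these data. Together with $\nu=0$ on the axis, they determine $\nu$ and $\nu_\eta$, and hence $\gamma$ and $\gamma_\eta$. Division by $u=1-r$ is harmless, because near $r=1$ the equations are those of the exact spike. For $r_0>1$ the construction needs only one extra condition, $B^-=0$ at $r=1$.

These data satisfy (D1) and (D2). Their development has $\phi=c\ln\eta$ everywhere, so the matter is a comoving stiff fluid throughout, as in [4]. The theorem thus applies to a family with four free functions of unrestricted size, apart from the single exceptional value $J=0$.

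The twist $J$ is an affine function of $q_\eta$. A localised pulse can therefore give the final spike any prescribed radius, and can reverse its handedness.

### 9.2 Perturbations of the Jacobs solution

Suppose instead that data satisfying (D2) agree with (9) outside a cylinder. They are then their own seed, with $C=1$. Lemma 5 shows that the solution returns to the Jacobs solution for bounded $r$, with errors $O(\eta^{-2})$, and no spike forms.

So a localised cylindrical disturbance cannot create the spike. By the theorem, it cannot remove an existing spike either, provided (D2) holds and $J\ne0$.

## 10 Conclusion

We have shown that the late-time permanent spike of Moughal and Lim persists under large, compactly supported cylindrical perturbations. The perturbed spike has the profile of the exact one, with errors $O(\eta^{-2})$ for bounded $r$. Its radius is set by the conserved total twist. Its core is a swirling universe whose curvature persists while that of its surroundings decays.

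Several questions remain. We have not treated the exceptional case $J=0$, for which the transformation of Section 5 is unavailable, or data that violate (D2). Our asymptotic estimates hold inside cones $r\le\kappa\eta$ and do not describe the outgoing wave near $r=\eta$. Lemma 2 does not require compact support, so it offers a route to perturbations with decaying tails, and to the solutions generated in [4] with a mixed KVF. The hardest question is whether the spike survives without symmetry. The theorem suggests studying that problem together with the stability of the swirling universe.
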